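\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{question*}{Question}

\newcommand{\HH}{\mathbb H^2}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\arccosh}{arccosh}

\title{A quasiconformal homogeneity gap for groups bounded on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a universal lower bound, greater than one, on the quasiconformal homogeneity constant of a hyperbolic surface with respect to any group of maps that keeps the length of some closed curve bounded. The surface may have infinite type. The bound applies to every uniformly quasiconformal group and does not depend on the dilatation of the group. It also bounds the unrestricted homogeneity constant of any surface with a multiplicative gap in its length spectrum, and we give closed and open examples with arbitrarily large systole. Whether a universal bound holds for all hyperbolic surfaces remains open.
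\end{abstract}

\section{Introduction}

Let $X$ be a hyperbolic Riemann surface, of finite or infinite type. We call $X$ {\bf $K$-quasiconformally homogeneous} if for all $x,y\in X$ some $K$-quasiconformal homeomorphism of $X$ takes $x$ to $y$. The infimum of such $K$ is the {\bf homogeneity constant} $K(X)$. The notion goes back to Gehring--Palka \cite{GP}. Bonfert-Taylor--Canary--Martin--Taylor \cite{BCMT} showed that in each dimension $n\geq3$ the homogeneity constants of hyperbolic manifolds other than $\mathbb H^n$ stay away from $1$. Their proof uses rigidity, which fails for surfaces. This leaves the following problem, which is Question 1 of the survey \cite{BCT}.

\begin{question*}
Is there a constant $K_2>1$ such that $K(X)\geq K_2$ for every hyperbolic surface $X$ other than $\HH$?
\end{question*}

Let $G$ be a group of quasiconformal homeomorphisms of $X$. We say that $X$ is {\bf $K$-homogeneous with respect to $G$} if the $K$-quasiconformal maps in the definition above can be chosen homotopic to elements of $G$. For a closed geodesic $\gamma$, write $\ell(f(\gamma))$ for the length of the geodesic homotopic to $f(\gamma)$. We say that $G$ is {\bf bounded on a curve} if there is a closed geodesic $\gamma$, simple or not, with
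\[\sup_{f\in G}\ell(f(\gamma))<\infty.\]

\begin{mainthm*}
There is a universal constant $K_0>1$ with the following property. If a hyperbolic surface $X$ is $K$-homogeneous with respect to a group that is bounded on a curve, then $K\geq K_0$.
\end{mainthm*}

The constant depends neither on $X$ nor on the supremum above. We do not compute it. The Main Theorem falls short of answering the Question, because the group of all quasiconformal maps of $X$ is usually not bounded on any curve.

Three earlier results are closest to ours. The first, from \cite{BBCT} with the sharp constant found in \cite{BMRT}, concerns conformal groups.

\begin{thm}[Bonfert-Taylor--Bridgeman--Canary--Taylor, Bonfert-Taylor--Martin--Reid--Taylor]\label{thm:conformal}
If $X\neq\HH$ is $K$-homogeneous with respect to its group of conformal automorphisms, then $K>1.36$.
\end{thm}

The second \cite{Vla} concerns closed surfaces. The Torelli case was found independently by Greenfield; see \cite{BCT}.

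\begin{thm}[Vlamis]\label{thm:vlamis}
There is a constant $K_1>1$ such that $K\geq K_1$ whenever a closed hyperbolic surface is $K$-homogeneous with respect to a finite subgroup of its mapping class group, a pure cyclic subgroup, the Torelli group, or a congruence subgroup of level at least $3$.
\end{thm}

The third \cite{KM} restricts the surface and not the maps.

\begin{thm}[Kwakkel--Markovic]\label{thm:km}
The homogeneity constants of genus zero hyperbolic surfaces other than $\HH$ are bounded away from $1$.
\end{thm}

On a closed surface, a group bounded on a curve gives a finite or reducible group of mapping classes. There the Main Theorem is close to Theorem \ref{thm:vlamis}, and the finite case follows from an area count and Hurwitz's bound. On an open surface the group is typically infinite and nonamenable, and the area is infinite, so that count is not available.

The hypothesis holds for the groups behind the standard constructions of homogeneous surfaces. These are the deck groups of regular covers and their quasiconformal conjugates \cite{BCMT}, and the groups that permute the cuffs of the exotic surfaces of \cite{BCST}. In particular we obtain the following extension of the gap in Theorem \ref{thm:conformal}. A group is {\bf uniformly quasiconformal} if the dilatations of its elements are bounded.

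\begin{cor}\label{cor:uniform}
If $X\neq\HH$ is $K$-homogeneous with respect to a uniformly quasiconformal group, of any dilatation, then $K\geq K_0$.
\end{cor}

The next consequence places no condition on the maps.

\begin{cor}\label{cor:spectrum}
Let $X$ be $K$-quasiconformally homogeneous with $K<K_0$. If $X$ has a closed geodesic of length at most $L$, then it has one whose length lies in $(L,KL]$.
\end{cor}

A sequence of surfaces with $K(X)\to1$ must have systole tending to infinity \cite{BCMT}, so large systole is the essential case of the Question. The bounds of \cite{BBCT} for hyperelliptic and fixed-point full surfaces work by bounding the systole. We know of no earlier uniform bound on $K(X)$ for regular covers of a fixed surface having positive genus and unbounded systole. Theorem \ref{thm:powers} gives such a bound for closed and open covers of any closed surface. Theorem \ref{thm:congruence} gives $\log K(X)\geq c/\log g$ for principal congruence surfaces of genus $g$ coming from a fixed rational quaternion algebra.

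\subsection*{Outline of the Paper}
Section \ref{section:prelim} collects a distortion estimate and two theorems on groups. In Section \ref{section:crossings} we lift to $\HH$ and show that, for $K$ near $1$, the lifted group acts freely on the crossings of an invariant family of geodesics and is abstractly a cocompact group of isometries of $\HH$. Section \ref{section:bound} proves the Main Theorem. Homogeneity forces the number of crossings in a ball to satisfy a doubling inequality, and we play this against a uniform isoperimetric inequality. Section \ref{section:spectrum} contains the applications.

That filling patterns of geodesics are rigid is a familiar idea; see Schwartz \cite{Sch}. The comparison of many nearby radii under a doubling bound comes from proofs of generalized Margulis lemmas, such as that of Breuillard--Green--Tao \cite{BGT}. Limits of nearly conformal maps are used for this problem in \cite{BCMT} and \cite{KM}.

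\section{Preliminaries}\label{section:prelim}

Throughout, $\HH$ has curvature $-1$, distance $d$, boundary circle $S^1$ and a base point $o$. Balls $B(x,r)$ are closed. Quasiconformal maps preserve orientation, and $K(f)$ is the dilatation of $f$.

\subsection{Quasiconformal Maps of the Plane}

A quasiconformal homeomorphism $f$ of $\HH$ extends to $\HH\cup S^1$. It acts on geodesics through their endpoints, and we write $fc$ for the image geodesic. For an ordered triple $t=(\xi,\eta,\zeta)$ of distinct points of $S^1$, let $p(t)$ be the orthogonal projection of $\zeta$ to the geodesic from $\xi$ to $\eta$. The map $p$ is continuous, proper and $\PSL_2(\mathbb R)$-equivariant.

\begin{lemma}\label{lemma:distortion}
There is a nondecreasing function $\theta:[1,\infty)\to[0,\infty)$, with $\theta(K)\to0$ as $K\to1$, such that every $K$-quasiconformal $f:\HH\to\HH$ satisfies the following, where $\theta=\theta(K)$.
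\begin{enumerate}
\item[(i)] $d(f(p(t)),p(ft))\leq\theta$ for every triple $t$.
\item[(ii)] If $x$ lies on a geodesic $c$, then $d(f(x),fc)\leq\theta$.
\item[(iii)] If $d(x,y)\leq3$, then $d(f(x),f(y))\leq d(x,y)+\theta$.
\item[(iv)] $d(f(x),f(y))\leq(1+\theta)(d(x,y)+1)$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:distortion}]
Fix a triple $t_0$ with $p(t_0)=o$. Let $\mathcal F_K$ be the set of $K$-quasiconformal maps fixing its three points. This set is compact under uniform convergence on $\HH\cup S^1$, and $\bigcap_{K>1}\mathcal F_K=\{\mathrm{id}\}$; see \cite{Ahl}. Hence
\[\theta(K)=2\sup\{d(h(y),y): h\in\mathcal F_K,\ y\in B(o,3)\}\]
is finite and tends to $0$ as $K\to1$.

Let $f$ and $t$ be given. After interchanging the first two points of $t$ if necessary, which does not change $p(t)$ or $p(ft)$, there are $A,B\in\PSL_2(\mathbb R)$ with $Bt_0=t$ and $Aft=t_0$. Then $AfB\in\mathcal F_K$. This gives (i), and it gives (iii) on choosing $t$ with $p(t)=x$. Every point of $c$ is $p(t)$ for a triple starting with the endpoints of $c$, so (ii) follows from (i). For (iv), cut $[x,y]$ into at most $d(x,y)+1$ segments of length at most $1$ and use (iii).
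\end{proof}

We also use Wolpert's inequality \cite{Wol}: a $K$-quasiconformal homeomorphism $f$ of a hyperbolic surface satisfies
\begin{equation}\label{eq:wolpert}
K^{-1}\ell(\gamma)\leq\ell(f(\gamma))\leq K\ell(\gamma).
\end{equation}

\subsection{Groups of Isometries}

The first result we quote is the quasi-isometric rigidity of the hyperbolic plane. It follows from the convergence group theorem \cite{Tuk,Gab,CJ}.

\begin{thm}[Tukia, Gabai, Casson--Jungreis]\label{thm:qi}
A finitely generated group quasi-isometric to $\HH$ has a finite normal subgroup whose quotient is isomorphic to a discrete cocompact subgroup of $\Isom(\HH)$.
\end{thm}

The second \cite{LPV} involves the first $\ell^2$-Betti number $\beta_1$.

\begin{thm}[Lyons--Pichot--Vassout]\label{thm:lpv}
In any Cayley graph of a finitely generated group $\Lambda$, every finite set $F$ of vertices has at least $2\beta_1(\Lambda)|F|$ boundary edges.
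\end{thm}

We need it in the following form.

\begin{lemma}\label{lemma:expansion}
Let $\Lambda=\langle a,b\rangle$ be isomorphic to a discrete subgroup of $\Isom(\HH)$, and suppose that $a^4$ and $b^4$ do not commute. If $\Lambda$ acts freely on a set $V$ and $F\subset V$ is finite, then some $s\in\{a^{\pm1},b^{\pm1}\}$ satisfies
\[|sF\setminus F|\geq |F|/336.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:expansion}]
Let $\Lambda^+$ be the orientation-preserving subgroup, which has index at most $2$. If $\Lambda^+$ were elementary, it would be cyclic or infinite dihedral, and all fourth powers in $\Lambda$ would commute. So $\Lambda^+$ is a finitely generated nonelementary Fuchsian group. Such a group is virtually a free group or a closed surface group, so $\beta_1(\Lambda^+)=-\chi(\Lambda^+)$; see \cite{Luck}. The orbifold Euler characteristic satisfies $-\chi(\Lambda^+)\geq1/42$. Thus $\beta_1(\Lambda)\geq1/84$.

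Each orbit in $V$ is a copy of the Cayley graph of $\Lambda$. Summing Theorem \ref{thm:lpv} over the orbits gives $\sum_s|sF\setminus F|\geq|F|/84$, with a factor of two to spare. The sum has four terms.
\end{proof}

\section{The Graph of Crossings}\label{section:crossings}

A family of complete geodesics in $\HH$ is {\bf locally finite} if each compact set meets finitely many of its members. We call $(\G,\A)$ a {\bf $K$-homogeneous pattern} if
\begin{itemize}
\item $\G$ is a group of quasiconformal homeomorphisms of $\HH$,
\item $\A$ is a nonempty, locally finite, $\G$-invariant family of geodesics, and
\item for all $x,y\in\HH$ some $K$-quasiconformal element of $\G$ takes $x$ to $y$.
\end{itemize}
Let $\widehat G$ be the group of homeomorphisms of $S^1$ induced by $\G$. In this section we fix a $K$-homogeneous pattern with $\theta=\theta(K)\leq1/4$ and prove the following.

\begin{prop}\label{prop:structure}
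There are a set $V$ with a free action of $\widehat G$ and a map $\pi:V\to\HH$ with these properties.
\begin{enumerate}
\item[(a)] Bounded sets have finite preimage under $\pi$.
\item[(b)] $d(\pi(fv),f(\pi(v)))\leq\theta(K(f))$ for all $f\in\G$ and $v\in V$.
\item[(c)] Every point of $\HH$ is within $\theta$ of $\pi(V)$.
\end{enumerate}
Moreover, $\widehat G$ is isomorphic to a discrete subgroup of $\Isom(\HH)$.
\end{prop}

Two distinct geodesics {\bf cross} if they meet in $\HH$. This depends only on the cyclic order of their endpoints, so $\widehat G$ preserves it. The {\bf components} of $\A$ are the classes of the equivalence relation generated by crossing.

\begin{lemma}\label{lemma:connected}
The family $\A$ has a single component, and its endpoints are dense in $S^1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:connected}]
By homogeneity and Lemma \ref{lemma:distortion}(ii), the $\widehat G$-orbit of any geodesic passes within $\theta$ of every point. An ideal triangle contains an open disk of radius $\frac12\log3>\theta$. Therefore
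\begin{equation}\label{eq:triangle}
\text{the $\widehat G$-orbit of any geodesic meets the interior of every ideal triangle.}
\end{equation}

Suppose that no two members of $\A$ cross. Then each complementary region of $\A$ is an open convex set bounded by complete geodesics. It contains the interior of an ideal triangle, contrary to \eqref{eq:triangle}. So some component $\C$ has at least two members. Let $C$ be the convex hull of the closure of its set of endpoints. It has nonempty interior.

The union of the members of $\C$ is connected. A geodesic that crosses no member of $\C$ is not itself a member, so it has this union on one side. Therefore
\begin{equation}\label{eq:hull}
\text{a geodesic that crosses no member of $\C$ misses the interior of $C$.}
\end{equation}
The same holds for every component $g\C$ with $g\in\widehat G$.

Suppose $C\neq\HH$, and let $b$ be a boundary geodesic of $C$. For $g\in\widehat G$, the geodesic $gb$ lies in the boundary of the hull of $g\C$. We claim that it misses the interior of $C$. This is clear if $g\C=\C$. Otherwise no member of $\C$ crosses a member of $g\C$. By \eqref{eq:hull} for $g\C$, no member of $\C$ enters the interior of the hull of $g\C$, so none crosses $gb$. Now \eqref{eq:hull} for $\C$ gives the claim. The claim contradicts \eqref{eq:triangle}, since $C$ contains an ideal triangle.

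Thus $C=\HH$, and the endpoints of $\C$ are dense. By \eqref{eq:hull} every geodesic crosses a member of $\C$, so $\C=\A$.
\end{proof}

For an oriented geodesic $c$, write $c^-$ and $c^+$ for its initial and terminal points and $\bar c$ for its reverse. Let $V$ be the set of pairs $(c,e)$ of oriented members of $\A$ such that $e$ crosses $c$ from right to left. Let $V_c$ be the set of pairs with first entry $c$. Every $V_c$ is nonempty by Lemma \ref{lemma:connected}. The group $\widehat G$ acts on $V$. Define
\[\pi(c,e)=p(c^-,c^+,e^+)\in c.\]

\begin{lemma}\label{lemma:location}
The map $\pi$ satisfies (a), (b) and (c). In addition, there is a constant $D$ such that every point of every oriented $c\in\A$ is within $D$ of $\pi(V_c)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:location}]
Suppose $\pi(c,e)$ lies in a given bounded set. Local finiteness leaves finitely many choices for $c$. For each of them, $e^+$ lies in a compact subarc of the open arc to the left of $c$, while $e^-$ lies in the arc to the right. The endpoints of $e$ are thus a definite distance apart, so $e$ meets a fixed compact set. This proves (a).

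Property (b) is Lemma \ref{lemma:distortion}(i). For (c), fix $v\in V$ and move $\pi(v)$ to the given point by a $K$-quasiconformal element of $\G$.

Finitely many oriented members $c'$ of $\A$ meet $B(o,\theta)$. Choose $D_0$ so that $\pi(V_{c'})$ meets $B(o,D_0)$ for each of them. Given $y\in c$, take a $K$-quasiconformal $f\in\G$ with $f(y)=o$. Then $fc$ meets $B(o,\theta)$, so some $v\in V_{fc}$ has $\pi(v)\in B(o,D_0)$. We have $f^{-1}v\in V_c$. By (b) and Lemma \ref{lemma:distortion}(iv),
\[d(\pi(f^{-1}v),y)\leq\theta+(1+\theta)(D_0+1).\qedhere\]
\end{proof}

Orient both boundary arcs of $c$ from $c^-$ to $c^+$. Order $V_c$ by the position of $e^+$ on the left arc, breaking ties by the position of $e^-$ on the right arc. The map $\pi$ is weakly monotone on $V_c$, so by Lemma \ref{lemma:location} this order is isomorphic to $\mathbb Z$. Let $\sigma:V\to V$ be the successor map, and let $\rho(c,e)=(e,\bar c)$. Both are bijections of $V$. Both commute with $\widehat G$, because they are defined from the cyclic order on $S^1$. Make $V$ a graph by joining each $v$ to $\sigma v$ and to $\rho v$.

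\begin{lemma}\label{lemma:graph}
The graph $V$ is connected, $\widehat G$ acts on its vertices freely with finitely many orbits, and $\pi$ is a quasi-isometry.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:graph}]
Each $V_c$ is a single $\sigma$-orbit. The map $\rho^2$ takes $V_c$ to $V_{\bar c}$, and $\rho$ takes $(c,e)$ into $V_e$. So $V$ is connected by Lemma \ref{lemma:connected}.

If $g\in\widehat G$ fixes one vertex, then it fixes all vertices, since it commutes with $\sigma$ and $\rho$. It then fixes a dense subset of $S^1$ and is the identity.

For each $v\in V$ choose a $K$-quasiconformal $f_v\in\G$ taking $\pi(v)$ to $o$. Then $f_vv$ lies in the finite set $V_0=\pi^{-1}(B(o,\theta))$. Hence there are finitely many orbits.

The graph has degree at most $4$, so finitely many edges meet $V_0$. If $v$ and $w$ are adjacent, then $f_vv$ and $f_vw$ span one of these edges. Applying $f_v^{-1}$, property (b) and Lemma \ref{lemma:distortion}(iv) bound $d(\pi(v),\pi(w))$ independently of the edge. Thus $\pi$ is Lipschitz.

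Conversely, suppose $d(\pi(v),\pi(w))\leq2$. Then $f_vv$ and $f_vw$ lie in the finite set $\pi^{-1}(B(o,2+2\theta))$. Since $V$ is connected and $f_v$ is a graph automorphism, the graph distance from $v$ to $w$ is bounded by a constant. For arbitrary $v$ and $w$, cut $[\pi(v),\pi(w)]$ into segments of length at most $1$ and apply (c) at the division points. This bounds the graph distance by a linear function of $d(\pi(v),\pi(w))$. Together with (c), this proves that $\pi$ is a quasi-isometry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Only the last assertion remains. By Lemma \ref{lemma:graph} and the \v Svarc--Milnor lemma, $\widehat G$ is finitely generated and quasi-isometric to $\HH$. Let $N$ be the finite normal subgroup given by Theorem \ref{thm:qi}. We show that $N$ is trivial.

Since $N$ is finite and normal and there are finitely many orbits of vertices, each $h\in N$ moves all vertices a bounded distance. Fix an oriented $c\in\A$. By Lemma \ref{lemma:location} there are $v_j=(c,e_j)$ with $\pi(v_j)\to c^+$. Then $e_j^+\to c^+$, so $he_j^+\to hc^+$, and therefore $\pi(hv_j)\to hc^+$. The distances $d(\pi(v_j),\pi(hv_j))$ are bounded, so $hc^+=c^+$. These endpoints are dense in $S^1$, so $h$ is the identity.
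\end{proof}

\section{A Universal Lower Bound}\label{section:bound}

We first prove the gap for patterns in the plane.

\begin{thm}\label{thm:pattern}
There is a constant $K_0>1$ such that no $K$-homogeneous pattern exists with $K<K_0$.
\end{thm}

The quasi-isometry constants of Section \ref{section:crossings} depend on the pattern, and so does the number of crossings in a unit ball. The next statement is a Margulis lemma whose constant depends on neither.

\begin{prop}\label{prop:margulis}
There is a universal constant $\delta>0$ with the following property. Let $(\G,\A)$ be a $K$-homogeneous pattern with $\theta(K)\leq1/4$. Suppose that $a,b\in\G$ satisfy
\[\theta(K(a)),\ \theta(K(b)),\ d(o,a(o)),\ d(o,b(o))\leq\delta.\]
Then $a^4$ and $b^4$ commute on $S^1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:margulis}]
Cover $B(o,2)$ by $M$ balls of radius $1/2$. Choose an integer $m$ with $(1+\frac1{336})^m>M$, and put $\delta=1/(4m)$. These numbers are universal.

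Take $V$ and $\pi$ from Proposition \ref{prop:structure}, and let $F_r=\pi^{-1}(B(o,r))$. The sets $F_r$ are finite by (a), and $F_1$ is nonempty by (c). Let $y$ be the center of one of the $M$ balls, and let $f\in\G$ be $K$-quasiconformal with $f(y)=o$. If $\pi(v)\in B(y,1/2)$, then (b) and Lemma \ref{lemma:distortion}(iii) give
\[d(\pi(fv),o)\leq\tfrac12+2\theta(K)\leq1.\]
So $f$ maps $\pi^{-1}(B(y,1/2))$ injectively into $F_1$. Summing over the balls, we get
\begin{equation}\label{eq:doubling}
|F_2|\leq M|F_1|.
\end{equation}

Let $s\in\{a^{\pm1},b^{\pm1}\}$. A map and its inverse have the same dilatation, so Lemma \ref{lemma:distortion}(iii) gives $d(o,s(o))\leq2\delta$. For $r\leq2$ and $v\in F_r$ we then have
\begin{align*}
d(\pi(sv),o)&\leq d(\pi(sv),s(\pi(v)))+d(s(\pi(v)),s(o))+d(s(o),o)\\
&\leq\delta+(r+\delta)+2\delta=r+\tfrac1m.
\end{align*}
Thus $sF_r\subset F_{r+1/m}$.

Suppose that $a^4$ and $b^4$ do not commute on $S^1$. By Proposition \ref{prop:structure}, Lemma \ref{lemma:expansion} applies to the subgroup of $\widehat G$ generated by $a$ and $b$. It gives
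\[|F_{r+1/m}|\geq\left(1+\tfrac1{336}\right)|F_r|\qquad\text{for } r\leq2.\]
Applying this $m$ times from $r=1$ gives $|F_2|>M|F_1|$, which contradicts \eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Suppose there are $K_n$-homogeneous patterns $(\G_n,\A_n)$ with $K_n\to1$. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Let $H$ be the set of $A\in\PSL_2(\mathbb R)$ for which there are $f_n\in\G_n$ such that, along $\omega$, we have $K(f_n)\to1$ and $f_n\to A$ uniformly on $\HH\cup S^1$. Then $H$ is a group.

Given $y\in\HH$, choose $K_n$-quasiconformal maps $f_n\in\G_n$ with $f_n(o)=y$. By compactness they converge along $\omega$ to a conformal map taking $o$ to $y$. So $H$ is transitive on $\HH$, and its closure $\overline H$ is a Lie subgroup of dimension at least $2$. Every two-dimensional subalgebra of $\mathfrak{sl}_2(\mathbb R)$ is a Borel subalgebra. Hence $\overline H$ contains a conjugate of the group of maps $z\mapsto\lambda z+\mu$ of the upper half-plane.

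For $\lambda\neq1$ and $\mu\neq0$, the fourth powers of $z\mapsto\lambda z$ and $z\mapsto z+\mu$ do not commute. These maps can be taken arbitrarily near the identity. Since $H$ is dense in $\overline H$, there are $A,B\in H$ with
\[d(o,Ao)<\delta,\qquad d(o,Bo)<\delta,\qquad A^4B^4\neq B^4A^4.\]
Let $a_n,b_n\in\G_n$ converge to $A,B$ as in the definition of $H$. For $\omega$-almost every $n$ they satisfy the hypotheses of Proposition \ref{prop:margulis}, so $a_n^4$ and $b_n^4$ commute on $S^1$. In the limit $A^4$ and $B^4$ commute, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Write $X=\HH/\Gamma$. Suppose that $X$ is $K$-homogeneous with respect to $G$, and that $\ell(f(\gamma))\leq L$ for all $f\in G$. Let $\G$ consist of all lifts to $\HH$ of all quasiconformal homeomorphisms of $X$ homotopic to elements of $G$. This is a group containing $\Gamma$, and any point of $\HH$ is taken to any other by a $K$-quasiconformal element of $\G$.

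Let $\A$ be the family of all lifts of the closed geodesics homotopic to the curves $f(\gamma)$, for $f\in G$. It is $\G$-invariant. A member of $\A$ that meets $B(o,r)$ is the axis of an element of $\Gamma$ moving $o$ by at most $L+2r$. There are finitely many such elements, so $\A$ is locally finite. Thus $(\G,\A)$ is a $K$-homogeneous pattern, and $K\geq K_0$ by Theorem \ref{thm:pattern}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
By \cite[Theorem 1.1]{BCMT}, every nontrivial element of the Fuchsian group of a quasiconformally homogeneous surface is hyperbolic. So $X$ has a closed geodesic. By \eqref{eq:wolpert}, a uniformly quasiconformal group is bounded on it.
\end{proof}

\section{Lower Bounds from the Length Spectrum}\label{section:spectrum}

We now allow all quasiconformal maps. Closed geodesics in this section need not be primitive. After decreasing $K_0$, we may assume that $K_0\leq3/2$.

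\begin{proof}[Proof of Corollary \ref{cor:spectrum}]
Suppose that no closed geodesic has length in $(L,KL]$. By \eqref{eq:wolpert}, every $K$-quasiconformal homeomorphism of $X$ maps the set of closed geodesics of length at most $L$ into itself. So does its inverse. The group $G$ generated by these homeomorphisms is therefore bounded on a curve. Since $X$ is $K$-homogeneous with respect to $G$, the Main Theorem gives $K\geq K_0$.
\end{proof}

\subsection{Covers Defined by a High Power}

Let $Y=\HH/\Lambda$ be a closed hyperbolic surface. Let $w\in\Lambda$ be a nontrivial element that is not a proper power, and let $N_n$ be the normal closure of $w^n$. The geodesic represented by $w$ may have self-intersections.

\begin{thm}\label{thm:powers}
For all large $n$, the regular cover $X_n=\HH/N_n$ has systole $n\ell(w)$ and satisfies $K(X_n)\geq K_0$. Moreover, $Y$ has closed regular covers $X$ of arbitrarily large systole with $K(X)\geq K_0$.
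\end{thm}

We use Greendlinger's lemma for hyperbolic groups \cite[Lemmas 4.1 and 6.6]{Ols}. It is proved there in a Cayley graph, and the Morse lemma transfers it to $\HH$ in the following form.

\begin{thm}[Ol'shanskii]\label{thm:greendlinger}
There are $D$ and $n_0$, depending on $\Lambda$ and $w$, such that the following holds for $n\geq n_0$. For every $x\in\HH$ and every nontrivial $\gamma\in N_n$, the segment $[x,\gamma x]$ has a subsegment of length $\frac9{10}n\ell(w)$ that lies within $D$ of the axis of a conjugate of $w$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Put $L=n\ell(w)$, and take $n\geq n_0$ with $L>20D$. Let $\gamma\in N_n$ be nontrivial, with translation length at most $\frac32L$, and let $x$ lie on its axis. Let $[y,z]\subset[x,\gamma x]$ be the subsegment given by Theorem \ref{thm:greendlinger}, with $y$ nearer to $x$. Let $u$ be the conjugate of $w^{\pm n}$ that translates along the nearby axis in the direction from $y$ to $z$.

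Projecting $y$ and $z$ to that axis shows that $d(y,u^{-1}z)\leq\frac1{10}L+4D$. Therefore
\begin{align*}
d(x,u^{-1}\gamma x)&\leq d(x,y)+d(y,u^{-1}z)+d(z,\gamma x)\\
&\leq\left(\tfrac32-\tfrac9{10}+\tfrac1{10}\right)L+4D<\tfrac9{10}L.
\end{align*}
Since $u^{-1}\gamma\in N_n$, Theorem \ref{thm:greendlinger} forces $\gamma=u$. So every closed geodesic of $X_n$ of length at most $\frac32L$ has length exactly $L$. As $K_0\leq3/2$, Corollary \ref{cor:spectrum} gives $K(X_n)\geq K_0$.

By Wise's malnormal special quotient theorem \cite{Wise,AGM}, the group $\Lambda/N_n$ is virtually special, hence residually finite, for all large $n$ divisible by some fixed integer. Only finitely many conjugacy classes of $\Lambda$ have length at most $\frac32L$. For such $n$ we can therefore find a finite-index normal subgroup $N\supset N_n$ of $\Lambda$ that contains none of these classes except those already in $N_n$. The closed surface $\HH/N$ has systole $L$ and no closed geodesic with length in $(L,\frac32L]$. Corollary \ref{cor:spectrum} applies again.
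\end{proof}

\subsection{Congruence Surfaces}

Let $\mathcal B$ be an indefinite quaternion division algebra over $\mathbb Q$ with discriminant $\Delta$, and let $\mathcal O$ be a maximal order. For $q\geq3$, let $\Gamma(q)$ be the image in $\PSL_2(\mathbb R)$ of the group of elements of reduced norm one in $1+q\mathcal O$. Then $X(q)=\HH/\Gamma(q)$ is a closed surface, whose genus we denote by $g(q)$.

\begin{thm}\label{thm:congruence}
There is a constant $c>0$, depending only on $\Delta$, such that for all large $q$,
\[\log K(X(q))\geq\frac{c}{\log g(q)}.\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
We begin with the trace computation of Buser--Sarnak \cite{BS}. If $\gamma=1+q\xi$ has reduced norm one, then $\trd\xi=-q\nrd\xi$. Hence $\trd\gamma=2-q^2\nrd\xi$. So $|\trd\gamma|$ is within $2$ of a multiple of $q^2$. A hyperbolic $\gamma$ has translation length $2\arccosh(|\trd\gamma|/2)$. It follows that no closed geodesic of $X(q)$ has length strictly between
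\[L=2\arccosh\frac{\Delta q^2+2}{2}\qquad\text{and}\qquad L'=2\arccosh\frac{(\Delta+1)q^2-2}{2}.\]

Next we find a closed geodesic of length at most $L$. The polynomial $t^2+q\Delta t+\Delta$ is Eisenstein at every prime dividing $\Delta$. Since $\mathcal B$ is indefinite, the polynomial has a root $\xi$ in $\mathcal B$. This root is integral, so it lies in a maximal order. All maximal orders of $\mathcal B$ are conjugate, so we may take $\xi\in\mathcal O$; see \cite{Voi} for these facts. Then $1+q\xi$ has reduced norm one and reduced trace $2-\Delta q^2$, as required.

Corollary \ref{cor:spectrum} now gives $K(X(q))\geq\min\{K_0,L'/L\}$. As $q\to\infty$,
\[\log\frac{L'}{L}\sim\frac{\log(1+1/\Delta)}{2\log q}.\]
The trace computation also shows that the systole of $X(q)$ is at least $2\arccosh((q^2-2)/2)$. By area, the systole is at most $2\log(4g(q))$. Hence $\log q\leq\frac12\log g(q)+O(1)$, and the theorem follows.
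\end{proof}

\end{document}
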